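# The precision exponent of minimum-entropy coupling

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, under the Exponential Time Hypothesis (ETH), how the time needed to approximate a minimum-entropy coupling within additive error $\varepsilon$ depends on $\varepsilon$. The best known algorithm takes time $2^{\tilde O(\varepsilon^{-2})}$ times a polynomial. The best known lower bound says that the exponent 2 cannot be replaced by a number below 1. We close this gap, and the answer depends on the number $m$ of marginals. For unrestricted $m$, the exponent 2 is optimal. For fixed $m$ the optimal exponent is 1, attained by a new algorithm running in time $2^{\tilde O(\sqrt m/\varepsilon)}$ times a polynomial.

## 1. Introduction

The input is $m\ge2$ rational probability vectors, of total bit length $L$. The task is to find a joint distribution with these marginals and least Shannon entropy. Call this entropy OPT. We use natural logarithms and assume $\varepsilon\le1/2$. The notation $\tilde O$ hides powers of $\log(1/\varepsilon)$.

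### Previous results

The problem is strongly NP-hard [1]. The greedy algorithm of Kocaoglu et al. [2] is within 0.53 bits of OPT for $m=2$ and within 1.22 bits in general [3]. Compton [4] gave an approximation scheme for fixed $m$.

The state of the art is due to Wang [5], whose results we quote from that paper's abstract. For Shannon entropy they are:

- **(W1)** Additive error $\varepsilon$ is achievable for all $m$ in time $2^{\tilde O(\varepsilon^{-2})}L^{O(1)}$.
- **(W2)** Under ETH, the exponent of $1/\varepsilon$ cannot be smaller than 1, even for $m=2$.

### New results

**Theorem 1.** There is a constant $C$ such that, under ETH, no algorithm estimates OPT within $\pm\varepsilon$ in time
$$2^{O(\varepsilon^{-2}/\log^C(1/\varepsilon))}L^{O(1)}.$$
This holds even when $m\le\varepsilon^{-2}$.

**Theorem 2.** For $m\le\varepsilon^{-2}$, a deterministic algorithm finds a coupling with exactly the given marginals and entropy at most $\mathrm{OPT}+\varepsilon$ in time
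$$2^{O(\sqrt m\,\varepsilon^{-1}\log^3(1/\varepsilon))}L^{O(1)}.$$

Neither proof uses [5]. Together with (W1) and (W2), the theorems give a classification.

**Corollary.** Assume ETH and let $a,b\ge0$. Time $2^{\tilde O(m^a\varepsilon^{-b})}L^{O(1)}$ is achievable if and only if $b\ge1$ and $2a+b\ge2$.

*Proof.* The two conditions are necessary by (W2) and Theorem 1. Suppose they hold. If $m\le\varepsilon^{-2}$, then $\sqrt m/\varepsilon\le m^a\varepsilon^{-b}$ and Theorem 2 applies. Otherwise $\varepsilon^{-2}\le m^a\varepsilon^{-b}$ and (W1) applies. ∎

### Ideas and credit

Our starting point is the invertible low-divergence coding of Schulte, Amjad, Wiegart and Kramer [6]. They remove the mismatch of a one-to-one distribution matcher by making it one-to-many, at a vanishing rate of extra randomness. They balance the bins greedily, so that the imbalance is at most one piece. Lemma 4 is an exact version of this device for many marginals.

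Configuration rounding and shifting are classical in packing [7, 8]. Common deletion and configuration rounding also appear in [5]. Our objective is a variant of the profile bound of [3, 9], and Lemma 3 adapts Compton's analysis [10] of greedy coupling. Marx [11] used short PCPs to prove lower bounds for approximation schemes.

The new ingredients are the decoupling of the marginals in Section 2.3 and the reduction in Section 3.

### Refinements

Call the positive entries of a marginal its *bins*. A *common refinement* is a list of positive atoms together with, for each marginal, an assignment of the atoms to bins that fills every bin exactly.

Every coupling is a common refinement. Conversely, merging atoms with identical assignments gives a coupling and does not increase entropy. So OPT is the least entropy of a common refinement.

Sections 2 and 3 are independent and use separate notation.

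## 2. Proof of Theorem 2

Let $\varphi(t)=t\ln(1/t)$, and let $S$ be the total number of bins. By concavity, some optimal coupling is a vertex of the coupling polytope, so it has at most $S$ atoms.

Let $\delta\le\varepsilon/8$ be a power of two of order $\varepsilon/\ln(2/\varepsilon)$, with a sufficiently small constant. Let $K$ be the power of two in $[\sqrt m,2\sqrt m)$. Then $m\le\delta^{-2}$ and $K\delta\le1$. Put
$$\sigma=\delta^6,\qquad \tau=\delta^8,\qquad A=1+\ln\frac1{\delta\sigma}.$$
It suffices to achieve error $O(A\delta)$.

### 2.1 Plans

**Sizes.** For a power of two $\eta\le1$, define the grid
$$\Gamma_\eta=\{2^{-k}(1+j\eta):k\ge0,\ 0\le j<1/\eta\}\cap(0,1].$$
The points of $\Gamma_\delta$ below $x$ sum to $O(x/\delta)$.

The algorithm tries each *cut* $y\in\{\sigma\delta,\dots,\sigma\delta^K\}$. The *window* of the cut is $[\delta y,y)$. The allowed *sizes* are the points of $\Gamma_\delta$ that are at least $\delta/S$, except that inside the window we keep only points of the coarser grid $\Gamma_{K\delta}$.

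**Groups.** In each marginal, the bins of capacity at least $\sigma$ form the *top group* $g$, which may be empty. We set $w_g=\sigma$ for this group. For consecutive points $w<w^+\le\sigma$ of $\Gamma_\delta$, the bins with capacity in $[w,w^+)$, if any, form an *ordinary group* with $w_g=w$. Let $V_g$ be the total capacity of $g$.

A size $t$ is *big for* $g$ if $t\ge\delta w_g$, and *small for* $g$ otherwise.

- A *configuration* of an ordinary group is a multiset of big sizes with sum less than $w_g^+$.
- A *pattern* of a marginal is a multiset of sizes at least $\delta\sigma$ that can be packed into its top group.

We view both as count vectors. They have $O(A/\delta)$ coordinates, each bounded by $\delta^{-O(1)}$. So they can be listed in time $2^{O(A^2/\delta)}L^{O(1)}$. For patterns, use dynamic programming over the top bins.

A *plan* is a nonnegative real array $z_{g,t}$, indexed by groups and sizes, such that:

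- **(P1)** The sum $n_t=\sum_g z_{g,t}$ over the groups of a marginal is the same for all marginals.
- **(P2)** Each leftover $\ell_g=V_g-\sum_t tz_{g,t}$ is nonnegative.
- **(P3)** For ordinary $g$, the big coordinates of $z_g$ lie in $|g|$ times the convex hull of the configurations.
- **(P4)** For the top group $g$ of marginal $i$, some pattern $\pi_i$ satisfies $z_{g,t}=\pi_i(t)$ for $t\ge\sigma$ and $z_{g,t}\le\pi_i(t)$ for $\delta\sigma\le t<\sigma$.

Ordinary groups use only sizes $t\le w_g$. Conditions (P2)–(P4) are preserved when entries with $t<\sigma$ are lowered.

Let $\lambda=1-\sum_t tn_t$. Let $\Lambda_i(x)$ be the total leftover of the ordinary groups of marginal $i$ with $w_g<x$. Define
$$\Phi(z)=\sum_t n_t\varphi(t)+\int_0^1\max_i\Lambda_i(x)\frac{dx}{x}+A\lambda .$$

**Lemma 1 (deletion).** Let $z$ be a plan and let $0\le z'\le z$ satisfy (P1). Then $\Phi(z')\le\Phi(z)+A\sum_t t(n_t-n'_t)$.

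*Proof.* An ordinary group with $w_g<x$ uses only sizes below $x$. Hence
$$\Lambda_i'(x)\le\Lambda_i(x)+\sum_{t<x}t(n_t-n_t').\tag{1}$$
The last sum integrates to $\sum_t(n_t-n'_t)\varphi(t)$, which is the decrease of the first term of $\Phi$. ∎

We will also *equalize*. Suppose each marginal has lowered its totals from $n_t$, losing mass at most $D$. Lower entries further until the total of each size equals its minimum over the marginals. This restores (P1), with total loss at most $mD$. Integer arrays can be kept integer.

**Lemma 2.** For some cut there is a plan with $\Phi\le\mathrm{OPT}+O(A\delta)$.

*Proof.* Take an optimal coupling with at most $S$ atoms. The $K$ windows are disjoint, so the atoms with sizes in one of them have total mass at most $1/K$. Use that cut.

Round each atom $a$ down to an allowed size $\bar a$, or to 0 if there is none. Counting the rounded atoms in each group gives a plan. Atoms below $2\delta/S$ lose at most $2\delta$ in total. The others lose a fraction at most $\delta$ outside the window and at most $K\delta$ inside it. Thus $\lambda\le4\delta$.

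An atom in an ordinary group satisfies $a<2w_g$. So $\Lambda_i(x)\le\sum_{a<2x}(a-\bar a)$, and the integral in $\Phi$ is at most $\sum_a(a-\bar a)\ln(2/a)$. Also $\varphi(\bar a)\le\bar a\ln(1/a)+(a-\bar a)$. Adding gives $\Phi\le\mathrm{OPT}+(A+2)\lambda$. ∎

### 2.2 From a plan to an exact coupling

**Lemma 3 (greedy completion).** Consider $m$ nonnegative vectors, each with sum $\lambda\le1$. Let $Q(x)$ be the maximum, over the vectors, of the total mass of entries below $x$. One can find in polynomial time a common refinement with
$$\sum_a\varphi(a)\le\lambda+\int_0^1Q(x)\frac{dx}{x}.$$

*Proof.* Repeatedly take the largest remaining entry of each vector, output the least of these as an atom, and subtract it from each of them. Every step zeroes an entry.

When an atom below $s$ is first output, some vector $(\ell_b)$ has all its remaining entries below $s$. So the atoms below $s$ have total mass at most $\sum_b\min(\ell_b,s)$. For $U$ uniform on $(0,1)$,
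$$\sum_b\min(\ell_b,s)=\sum_b\ell_b\Pr[\ell_b<s/U]\le\mathbb E\,Q(s/U).$$
Integrate against $ds/s$ over $(0,1)$, and use $Q\le\lambda$ and $\mathbb E\ln(1/U)=1$. ∎

**Lemma 4.** From a rational plan $z$ one can compute a coupling of entropy at most $\Phi(z)+O(A\delta)$. The time is polynomial in $L$, $1/\delta$, the bit length of $z$ and the number of configurations.

*Proof.* **Round.** In an ordinary group, write the big part of $z_g$ as a nonnegative combination of $O(A/\delta)$ configurations with coefficient sum $|g|$. This is possible by Carathéodory's theorem. Round the coefficients and the small entries down. The mass lost is $O(Aw_g/\delta)$.

In the top group, round all entries down. By (P4) this loses $O(\sigma/\delta)$.

Each marginal has lost $O(A\sigma/\delta^2)=O(\delta^3)$. Equalize. The total loss is $O(m\delta^3)=O(\delta)$, so by Lemma 1 the value of $\Phi$ rises by $O(A\delta)$. From now on $n_t,\Lambda_i,\lambda$ refer to this integer array. It describes at most $S/\delta$ atoms.

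**Pack.** Put the big atoms into bins according to the configurations and patterns. Put each small atom into a bin of its group that is not yet full. Such a bin exists by (P2). A bin of capacity $b$ ends with load at most $(1+\delta)b$.

**Shrink.** Multiply all atoms by $1-2\delta$. Every bin $b$ now has free space at least $\delta b$.

The first term of $\Phi$ becomes at most $(1-2\delta)\sum n_t\varphi(t)+2\delta$. Each $\Lambda_i(x)$ rises by at most $2\delta\sum_{t<x}tn_t$, which integrates to $2\delta\sum n_t\varphi(t)$. Finally, $\lambda$ rises by at most $2\delta$. So $\Phi$ rises by $O(A\delta)$. Denote the new quantities by $\Lambda_i',\lambda'$.

**Complete.** Apply Lemma 3 to the free spaces. If $x\le\delta\sigma$, a bin with free space below $x$ has capacity below $x/\delta\le\sigma$. Hence $Q(x)\le\max_i\Lambda_i'(x/\delta)$ in this range. The new atoms therefore contribute at most
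$$\int_0^1\max_i\Lambda'_i(x)\frac{dx}{x}+\lambda'\Big(1+\ln\frac1{\delta\sigma}\Big).$$
These are the last two terms of $\Phi$. ∎

### 2.3 Choosing the patterns separately

Once $\pi_1,\dots,\pi_m$ are fixed, minimizing $\Phi$ is a linear program, because each $\Lambda_i$ is a step function. Trying all tuples of patterns would cost $2^{\tilde O(m/\delta)}$. Instead, we guess enough information to let each marginal choose its own pattern.

Call a group *upper* if $w_g\ge y$, and *lower* otherwise. An *upper solution* for a marginal is a nonnegative array on its upper groups satisfying (P2)–(P4). Its statistics are:

- **(a)** the mass of each size $t\ge y$;
- **(b)** for each $x\in\Gamma_\delta\cap[y,\sigma]$, the total leftover $\bar\Lambda(x)$ of the groups with $w_g\ge x$, including the top group;
- **(c)** the mass of each size in the window;
- **(d)** the total mass of the sizes below $\delta y$.

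A *guess* assigns a multiple of $\tau$ in $[0,1]$ to each statistic. The values for (a) and (b) are shared by all marginals. Those for (c) and (d) are guessed separately for each marginal.

An upper solution *matches* the guess if every statistic is at least its guessed value, and those in (a), (c) and (d) exceed it by at most $\tau$.

**Algorithm.** For each cut and each guess:

1. For each marginal separately, find a pattern that admits a matching upper solution. This takes one linear program per pattern.
2. If all marginals succeed, minimize $\Phi$ over the plans with these patterns, if there are any.

Apply Lemma 4 to the best plan found.

**Lemma 5.** For every plan $z$ there is a guess for which Step 1 succeeds and Step 2 has value at most $\Phi(z)+O(\delta)$, whichever patterns Step 1 selects.

*Proof.* Round the statistics of $z$ down to multiples of $\tau$. For (b), first take the minimum over the marginals. The values in (a) already agree, because sizes $t\ge y$ occur only in upper groups. The plan $z$ matches this guess, so Step 1 succeeds. Let $\tilde z$ denote the upper solutions it finds.

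For each marginal, build an array as follows.

- On lower groups, keep $z$.
- On upper groups, for $t\ge\delta y$, use $\tilde z_{g,t}$. If the upper total of size $t$ exceeds that of $z$, scale these entries down to make the totals equal. For $t\ge\sigma$ the totals are already equal, since they are integers and $\tau<\sigma$.
- Sizes $t<\delta y$ are small for all upper groups. Let $z$ have upper totals $n_t^{\rm up}$ of these sizes, with combined mass $f$. Let $\tilde z$ have mass $\tilde f_g$ of these sizes in group $g$, and put $\tilde f=\sum_g\tilde f_g$. Use the entries $n_t^{\rm up}\tilde f_g/\max(f,\tilde f)$, reading $0/0$ as 0.

This array satisfies (P2)–(P4) with the selected patterns. Its upper totals are at most those of $z$, and its upper leftovers are at least those of $\tilde z$.

Relative to $z$, each marginal loses mass at most $\tau$ per statistic, so $O(\tau KA/\delta)$ in all. Equalize; this does not affect sizes $t\ge\sigma$. We obtain a plan $z'$ with total loss $D=O(m\tau KA/\delta)=O(A\delta^4)$.

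For $x\le y$, inequality (1) holds, because $z'\le z$ on lower groups and no upper total has increased.

For $x>y$, we have $\Lambda_i(x)=\lambda-\bar\Lambda_i(x')$, where $x'$ is the least point of $\Gamma_\delta$ that is at least $\min(x,\sigma)$. Matching in (b) gives
$$\max_i\Lambda'_i(x)\le\max_i\Lambda_i(x)+D+\tau .$$

Integrating as in Lemma 1,
$$\Phi(z')\le\Phi(z)+AD+(D+\tau)\ln(1/y).$$
Since $\ln(1/y)=O(A/\delta)$, the increase is $O(A^2\delta^3)=O(\delta)$. ∎

Lemmas 2, 5 and 4 give error $O(A\delta)$.

There are $O(KA/\delta)$ shared statistics, and $O(A/(K\delta))$ further statistics per marginal. Each takes $O(A)$ bits to guess. So the number of guesses is
$$2^{O((K+m/K)A^2/\delta)}=2^{O(\sqrt m\,\varepsilon^{-1}\log^3(1/\varepsilon))}.$$

Every linear program has rational constraints and size $2^{O(A^2/\delta)}L^{O(1)}$. The objective has $(L/\delta)^{O(1)}$ terms, each a logarithm times a quantity in $[0,1]$. Rational approximations of the logarithms, of polynomial bit length, change it by at most $\delta$. This proves Theorem 2. ∎

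## 3. Proof of Theorem 1

We use the following consequence of the sparsification lemma [12], Dinur's quasi-linear PCP [13] and the reductions of Papadimitriou and Yannakakis [14]. See also [15, Section 4.1].

**Fact.** There are constants $D,C_0,\gamma>0$ such that, under ETH, no algorithm running in time $2^{O(N/\log^{C_0}N)}$ approximates the vertex cover number vc within a factor $1+\gamma$ on $N$-vertex graphs of maximum degree $D$.

We construct marginals with a common total mass $W$ and normalize at the end. The entries of the first marginal $p^0$ are called *items*. A common refinement cuts each item $a$ into *pieces* $t$. After normalization its entropy is $H(p^0/W)+\mathrm{cost}/W$, where
$$\mathrm{cost}=\sum_a\ \sum_{t\text{ cut from }a}t\ln(a/t).$$

Each vertex owns some items, and putting it in the cover means cutting a tiny chip from each of them. Each edge is a marginal in which one large bin must choose an endpoint. A chain of bins, called a ladder, carries that choice down to the items of the endpoint. Using $\omega$ scales and $\omega$ sizes per scale, we encode $\omega^2$ vertices at precision about $1/\omega$.

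### 3.1 Construction

Put $P=5(D+1)$, $\rho=8\cdot5^P$ and $G=\rho^P$. Let $\theta$ be the reciprocal of an integer, sufficiently small in terms of $G$. In particular, $15\theta G^2\le1/10$. All of these are constants.

Pad the graph with isolated vertices so that $N=\omega^2$, where $\omega=G^s$. This increases $N$ by at most a constant factor. Asymptotic notation refers to $s\to\infty$. Name the vertices $(k,z)$ with $0\le k,z<\omega$, and colour the graph properly with $D+1$ colours.

*Level* $j\ge0$ has nominal size $\nu_j=\rho^{-j}$. *Period* $c$ consists of the levels $cP,\dots,cP+P-1$, so their nominal sizes lie in $(G^{-c-1},G^{-c}]$. In every period, reserve five levels for each colour.

**Wires.** The ladder of $v=(k,z)$ occupies periods $0,\dots,k+s$. For $c\ge0$ put
$$d_c=\max(0,c-k),\qquad M_c=G^{c-d_c},\qquad u_c=\theta G^{-c-d_c}.$$
For $c\le k+s$ put
$$g_c=M_{c+1}/M_c,\qquad w_c=g_cu_{c+1},\qquad \tau_c=4u_c\lfloor z/G^{s-d_c}\rfloor .$$
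Thus $(g_c,w_c)$ equals $(G,u_c)$ for $c<k$ and $(1,u_c/G^2)$ for $c\ge k$.

In period $c$ the ladder has five *wires* $x_c,y_c,e_c,f_c,b_c$, placed in this order on the five levels of its colour. A wire on level $j$ is a multiset of items of size $\nu_j+\tau_c+\text{offset}$. It has $M_c$ items for each offset listed below.

| Wire | Offsets |
|---|---|
| $x_c,\ y_c$ | $0,\ u_c$ |
| $e_c$ | $0,\ u_c+w_c$ |
| $f_c,\ b_c$ | $0,\ u_{c+1},\ 2u_{c+1},\dots,\ g_cu_{c+1}=w_c$ |

**Bins.** A bin has *slots*, each belonging to a wire. The ladder has $M_c$ copies of each bin below, where $0\le i<g_c$. The table gives the offsets of the intended contents in two states. The two contents have the same total size, which is the capacity of the bin.

| Bin | Slots | Off | On |
|---|---|---|---|
| $J_c$ | $x_c,e_c,b_c$ | $0,\ u_c+w_c,\ 0$ | $u_c,\ 0,\ w_c$ |
| $S_c$ | $y_c,e_c,f_c$ | $u_c,\ 0,\ w_c$ | $0,\ u_c+w_c,\ 0$ |
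| $F_{c,i}$ | $f_c,x_{c+1}$ | $iu_{c+1},\ u_{c+1}$ | $(i+1)u_{c+1},\ 0$ |
| $B_{c,i}$ | $b_c,y_{c+1}$ | $(i+1)u_{c+1},\ 0$ | $iu_{c+1},\ u_{c+1}$ |

The last period, $c=k+s$, is modified. Write $M_v=G^k$ and $w_v=\theta G^{-k-2s-2}$ for its values of $M_c$ and $w_c$. Let $h_v$ be the larger item size of its $f$-wire, and let $r_v=w_v/s^2$.

- Omit the $b$-wire and the $B$-bins.
- A $J$-bin keeps its $x$- and $e$-slots. Its capacity is the total size of their off contents.
- Replace the $F$-bins by $M_v$ *leaf bins*, each with one $f$-slot and capacity $h_v-r_v$.

**The marginals.** The first marginal contains every item size with the largest multiplicity that it has in any ladder. It also contains *sand*: grains of size $s^{-2}\theta G^{-\omega-2s-2}$, with total mass
$$\zeta=2M_v(w_v-r_v)=2(1-s^{-2})\theta G^{-2}/N.$$
This mass does not depend on $v$. Every $w_v-r_v$ is a whole number of grains. Grains have no level or period.

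The marginal of an edge $vv'$ consists of:

- the bins of the two ladders;
- a bin $T$ with one slot for each of the two $x_0$-wires;
- a bin $T'$ with one slot for each of the two $y_0$-wires;
- for each non-sand item outside these ladders, a *singleton bin* of that size, with one slot at that level.

The capacities of $T$ and $T'$ allow total offset $u_0=\theta$. On every level the number of slots equals the number of items. The slots of any one bin are on distinct levels. Lemma 6 shows that the total capacity is $W$.

**Properties.** The item sizes on level $j$ of period $c$ lie in
$$[\nu_j,\ \nu_j+4\theta G^{-c}]\ \cap\ \big(\nu_j+\theta G^{-c-s-2}\mathbb Z\big).\tag{2}$$
The sizes $h_v$ are distinct, and $w_v$ is the grid step in (2) on the level of $h_v$. So the intervals $(h_v-w_v,h_v)$ are pairwise disjoint and contain no item size.

Wires with $d_c=0$ depend only on the colour, on $c$, and on whether $c=k$. They contribute mass $O(1)$ per period. For fixed $k$ and $d_c=d\ge1$, there are $O(G^d)$ different wires, each of mass $O(G^{-d})$. Hence $W=O(\omega s)$.

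Also $m=O(N)$, and the instance can be written down in time $2^{O(\omega)}$.

Put $\mu=\theta G^{-2}\ln\omega/(s^2N)$. Since $h_v/r_v=\Theta(\omega s^2)$, we have, uniformly in $v$,
$$M_vr_v\ln(h_v/r_v)=(1+o(1))\mu,\qquad N\mu=\Theta(1/s).\tag{3}$$

**Proposition.** The minimum cost is $\mu\,(\mathrm{vc}\pm o(N))$.

This implies Theorem 1. Take $\varepsilon=1/(\omega s^3)$. Then $m\le\varepsilon^{-2}=Ns^6$ for large $s$, and $\varepsilon W=o(N\mu)$. So an estimate of OPT within $\pm\varepsilon$ determines vc within $o(N)$.

If isolated vertices are deleted before padding, then $\mathrm{vc}=\Omega(N)$, and we obtain a $(1+o(1))$-approximation. Since $L=2^{O(\sqrt N)}$, an algorithm as in Theorem 1 with $C=C_0+6$ contradicts the Fact.

It remains to prove the Proposition.

### 3.2 A cover gives a refinement

**Lemma 6.** The minimum cost is at most $(1+o(1))\mu\,\mathrm{vc}$.

*Proof.* For each $v$ in a minimum cover, cut a chip of size $r_v$ from each of $M_v$ items of size $h_v$. One such cut costs at most $r_v\ln(h_v/r_v)+r_v$. By (3), the total cost is as claimed.

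For each edge, switch on the ladder of one endpoint in the cover, and switch the other ladder off. By the tables, either state uses each wire item exactly once, apart from one item each of $x_0$ and $y_0$. These spare items have offsets $(0,\theta)$ in the on state and $(\theta,0)$ in the off state. So they fill $T$ and $T'$.

In the ladder that is on, the chipped items fill the leaf bins. Each $J$-bin of the last period has a gap $w_v$, which we fill with one chip and sand of mass $w_v-r_v$.

In the ladder that is off, each leaf bin has a gap $w_{v'}-r_{v'}$, which we fill with sand.

This uses sand of mass exactly $\zeta$. The two pieces of any other chipped item stay together, and the remaining items fill their singleton bins. ∎

We call such a packing of an edge marginal an *intended packing*.

### 3.3 Reading an arbitrary refinement

Fix any common refinement with cost at most $N\mu=O(1/s)$. A refinement of larger cost already satisfies the lower bound in the Proposition.

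A piece $t$ of a non-sand item $a$ is *regular* if $t\ge(1-\theta)a$, and *junk* otherwise. A regular piece inherits the level of its item.

Let $\xi_c$ be the mass of the junk pieces of size at most $2G^{-c}$ that come from items of periods at most $c$. A junk piece is counted for at most $3+\log_G(a/t)$ values of $c$, and it has $\ln(a/t)\ge\theta$. Therefore
$$\sum_c\xi_c=O(\mathrm{cost})=O(1/s).\tag{4}$$

Let $X_j(q)$ count the regular pieces $t$ of level-$j$ items $a$ with $t\le q<a$. The mass $a-t$ is junk, so
$$\sum_{j\text{ in period }c}\int X_j(q)\,dq\le\xi_c.\tag{5}$$
Neither $\xi_c$ nor $X_j$ depends on an edge.

Now fix an edge marginal. In each slot, place a regular piece of the slot's level that lies in that bin, if there is one. Otherwise the slot is *empty*, and we regard its piece as having size 0. Let $n_j$ be the number of empty slots on level $j$, and put
$$E_c=\sum_{j\text{ in period }c}\nu_jn_j,\qquad E_{-1}=0 .$$
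Exactly $n_j$ items of level $j$ have no piece in a slot.

**Labels.** Each level carries at most one wire of the two ladders. Sort the slots of that wire by the sizes of their pieces. Assign the wire's item sizes to these slots, in the same order, as *labels*. For every $q>0$,
$$\#\{\text{slots of the wire with piece}\le q<\text{label}\}\le n_j+X_j(q).\tag{6}$$

Indeed, all but at most $n_j+X_j(q)$ of the level-$j$ items larger than $q$ have a piece larger than $q$ in a slot. The singleton bins hold at most as many of these pieces as there are items larger than $q$ outside the wire. So, within the wire, the number of labels above $q$ exceeds the number of pieces above $q$ by at most $n_j+X_j(q)$. Since both lists are sorted, (6) follows.

Call a wire slot of period $c$ *bad* if its piece is at most its label minus $\eta_c$, where $\eta_c=u_c/(4G^2)$. For a given ladder, let $\mathrm{bad}_c$ count these slots.

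For each label value $h$, average (6) over $q\in[h-\eta_c,h)$. A wire has at most $G+1$ label values, so
$$\mathrm{bad}_c\le(G+1)\sum_{j\text{ in period }c}\Big(n_j+\frac{4G^2}{u_c}\int_{I_{v,j}}X_j\Big),\tag{7}$$
where $I_{v,j}=\nu_j+\tau_c+[-u_c,3u_c)$.

Call a bin of type $J_c$, $S_c$, $F_{c,i}$ or $T$ *sound* if it has no bad slot. For $T$, take $c=0$. The labels of a sound bin exceed its capacity by less than $3\eta_c<u_{c+1}$. The difference is a multiple of $u_{c+1}$. Hence **the labels of a sound bin sum to at most its capacity.**

From now on we describe labels by their offsets. Let $a_c$ count the $J_c$-bins with $x$-label $u_c$. Let $a'_c$ count the $S_c$-bins whose $y$- and $f$-labels are both 0.

**Lemma 7 (propagation).** In each ladder,
$$a'_c\ge a_c-\mathrm{bad}_c,$$
and, for $c<k+s$,
$$a_{c+1}\ge g_c\,(a'_c-\mathrm{bad}_c-\mathrm{bad}_{c+1}).$$

*Proof.* A sound $J_c$-bin with $x$-label $u_c$ has $e$-label 0. The number of $J_c$-bins with $e$-label 0 equals the number of $S_c$-bins with $e$-label $u_c+w_c$. Each of the latter that is sound is counted by $a'_c$. At most $\mathrm{bad}_c$ of all these bins are unsound. This gives the first inequality.

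Give a bin $F_{c,i}$ the score $(f\text{-label})/u_{c+1}-i$. In units of $u_{c+1}$, all the $f_c$-labels sum to $M_cg_c(g_c+1)/2$, and those in $S_c$-bins sum to at most $(M_c-a'_c)g_c$. So the scores sum to at least $g_ca'_c$.

An unsound bin scores at most $g_c$. A sound bin scores at most 1, and it scores 1 only if its $x_{c+1}$-label is 0. Exactly $a_{c+1}$ of the bins $F_{c,i}$ have $x_{c+1}$-label 0. This gives the second inequality. ∎

### 3.4 Few slots are empty

We must rule out that space freed in large bins is used to hold the items of a distant vertex. The next lemma shows that the effect of an error decays geometrically from one period to the next. This is the purpose of the wires $y$, $e$ and $b$.

**Lemma 8.** For every edge, $E_c=O(\bar\xi_c)$, where
$$\bar\xi_c=\sum_{c'=0}^{c}2^{c'-c}(\xi_{c'}+\zeta).$$

*Proof.* In this proof, $C$ denotes constants that depend on $G$ but not on $\theta$.

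Fix $c$. Call a piece *small* if its size is at most $2G^{-c}$. A regular piece is small exactly when its period is at least $c$.

Call a bin *upper* if it has a slot in a period before $c$. All other bins have capacity at most $2G^{-c}$. An upper bin is *crossing* if it also has a slot in period $c$. The crossing bins are the bins $F_{c-1,i}$ and $B_{c-1,i}$. Each has one upper slot and one lower slot.

Call an upper bin *exposed* if it is not crossing, or if its upper slot is empty. Let $U$ be the mass of small pieces in exposed bins.

**Step 1: $E_c\le5^P(\xi_c+U)$.**

Let $j$ be a level of period $c$. Suppose a regular piece of level $j$ occupies no slot and lies in a bin that is not exposed. By (2), the mass outside the slots of this bin is at most
$$\sum_{\text{its empty slots}}\nu_{j'}+15\theta G^{1-c}\ \le\ \sum_{\text{its empty slots}}\nu_{j'}+\nu_j/10 .$$

The bin has no empty slot on level $j$. Empty slots on levels $j'>j$ do not provide enough room for the piece. So the bin has an empty slot on a level $j'<j$, necessarily in period $c$. For the least such $j'$, the mass outside its slots is at most $2\nu_{j'}$.

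The level-$j$ items without a regular piece have total mass at most $\xi_c$. Regular pieces of level $j$ have size at least $\nu_j/2$. Therefore
$$\nu_jn_j\le\xi_c+2U+4\sum_{cP\le j'<j}\nu_{j'}n_{j'}.$$
Iterating over the $P$ levels proves Step 1.

**Step 2: $U\le\zeta+C(\xi_c+\theta E_c)+(2/\rho)E_{c-1}$.**

For $c=0$ we have $U=0$. Let $c\ge1$.

In an intended packing, the upper bins contain all items of periods before $c$, some sand, and the items in the lower slots of crossing bins. Let $Y$ be the total size of the last kind.

In the actual refinement, every piece that is not small lies in an upper bin. Items of periods before $c$ yield small pieces of total mass at most $\xi_c$. So the upper bins contain small pieces of total mass at most
$$Y+\xi_c+\zeta.\tag{8}$$

We now show that the crossing bins that are not exposed contain nearly $Y$ of this mass.

Consider a ladder that reaches period $c$. In an intended packing, the offsets in its lower slots sum to $M_cu_c$. In the actual labelling, $M_c-a_c$ of its lower $x$-slots have label $u_c$, and at least $a'_c$ of its lower $y$-slots do. By Lemma 7, these labels fall short of $M_cu_c$ by at most $u_c\,\mathrm{bad}_c$. By (5) and (7),
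$$u_c\,\mathrm{bad}_c\le C(\xi_c+\theta E_c).$$
So the full sizes of all lower labels sum to at least $Y-C(\xi_c+\theta E_c)$.

Compare each lower label with the small mass in its bin. There are three cases.

- *Both slots are filled.* The small mass is at least the size of the lower piece. On each level, pieces and labels lie in an interval of length $5\theta G^{-c}$. Integrating (6) over this interval bounds the total shortfall by $\xi_c+5\theta GE_c$.
- *Only the upper slot is filled.* The rest of the bin has mass at most $2G^{-c}$, so it consists of small pieces. By (2), this mass is at least the label minus $8\theta G^{1-c}$. The total shortfall is at most $8\theta G^2E_c$.
- *The upper slot is empty.* The bin is exposed, so we discard its label. That label is at most $2/\rho$ times the nominal size of the upper slot. The total discarded is at most $(2/\rho)E_{c-1}$.

Subtracting the resulting lower bound from (8) proves Step 2.

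Finally, $5^P\cdot2/\rho=1/4$. Choose $\theta$ so that $5^PC\theta\le1/2$. The two steps then give
$$E_c\le O(\xi_c+\zeta)+\tfrac12E_{c-1},$$
and the lemma follows by induction. ∎

### 3.5 A refinement gives a cover

For $v=(k,z)$ define
$$\mathrm{loss}(v)=\sum_{c=0}^{k+s}\Big(G^{d_c}\bar\xi_c+G^{2d_c}\sum_{j\text{ in period }c}\int_{I_{v,j}}X_j\Big).$$
This does not depend on an edge. We have $G^c/M_c=G^{d_c}$ and $M_cu_c=\theta G^{-2d_c}$. So (7) and Lemma 8 show that, in the marginal of any edge at $v$, the ladder of $v$ satisfies
$$\sum_c\mathrm{bad}_c/M_c=O(\mathrm{loss}(v)).\tag{9}$$

**Lemma 9.** The average of $\mathrm{loss}(v)$ over the vertices is $O(1/s)$.

*Proof.* Put $\Xi=\sum_{c<\omega+s}\bar\xi_c$. By (4) and $\zeta=O(\omega^{-2})$, we have $\Xi=O(1/s)$.

By (5), the terms with $d_c=0$ sum to at most $2\Xi$ for every vertex.

Now fix $1\le d\le s$ and consider the term $c=k+d$. For fixed $k$ and $j$, as $z$ varies, $I_{v,j}$ ranges uniformly over $G^d$ disjoint intervals. By (5), the average of this term over $z$ is at most $2G^d\bar\xi_{k+d}$. Averaging also over $k$ gives at most $2G^d\Xi/\omega=2G^{d-s}\Xi$. The sum over $d$ is $O(\Xi)$. ∎

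Call $v$ *good* if $\mathrm{loss}(v)\le s^{-1/2}$. By Markov's inequality, all but $o(N)$ vertices are good.

Call $v$ *paid* if at least $(1-s^{-1/4})M_v$ regular pieces have size in $(h_v-w_v,\ h_v-r_v]$.

**Lemma 10.** For large $s$, every edge with two good endpoints has a paid endpoint.

*Proof.* Since $M_0=1$, (9) gives $\mathrm{bad}_0=0$ in both ladders. So $T$ is sound, and one of its two labels is 0. The corresponding ladder, say that of $v=(k,z)$, has $a_0=1$.

Divide the inequalities of Lemma 7 by $M_c$ and $M_{c+1}=g_cM_c$ respectively, and add them up. By (9),
$$a'_{k+s}/M_v\ge1-O(s^{-1/2}).$$

At least $a'_{k+s}$ leaf slots carry the label of full size $h_v$. By (9), all but $O(s^{-1/2})M_v$ of these are not bad. Each such slot holds a regular piece larger than $h_v-\eta_{k+s}=h_v-w_v/4$. The piece fits in the leaf bin, so its size is at most $h_v-r_v$. Hence $v$ is paid. ∎

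The paid vertices and the vertices that are not good therefore form a vertex cover. So at least $\mathrm{vc}-o(N)$ vertices are paid.

Consider a piece counted for a paid vertex $v$. It comes from an item $a\ge h_v$, because $(h_v-w_v,h_v)$ contains no item size. The other pieces of that item have total mass $d\in[r_v,\theta a]$. They cost at least
$$d\ln(a/d)\ge r_v\ln(h_v/r_v).$$

The intervals $(h_v-w_v,h_v)$ are disjoint, and an item has at most one regular piece. So no item is charged twice. By (3),
$$\mathrm{cost}\ge(1-o(1))\,\mu\,(\mathrm{vc}-o(N)).$$
Together with Lemma 6, this proves the Proposition, and hence Theorem 1. ∎

## 4. What remains open

The bounds match for fixed $m$ and for $m\ge\varepsilon^{-2}$. We have not shown that $\sqrt m/\varepsilon$ is optimal at each intermediate growth rate of $m$. We have also not treated Rényi orders other than 1.
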